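\documentclass[11pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage[breaklinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\MC}{\mathrm{MC}}
\newcommand{\FB}{\mathrm{FB}}

\begin{document}

\title[Maximally clustered permutations]{Enumerating maximally clustered permutations with a single cut}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A permutation is maximally clustered if it avoids $3421$, $4312$ and $4321$,
and freely braided if it also avoids $4231$. Denoncourt and Jones proved that,
when suitable heap patterns are forbidden, the generating functions of these
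two classes are explicit rational expressions in that of the corresponding
fully commutative class. We give a short elementary proof that needs no
structure theory of braid clusters or commutativity classes. We cut the
1-line notation once, at the leftmost middle entry of a $321$ pattern, and
observe that this entry moves too little in any sorting to take part in a
forbidden heap. The argument applies to a larger family of heap patterns,
namely all permutations $h$ with $|h_i-i|\geq 2$ for every $i$.
\end{abstract}


\maketitle

\section{Introduction}\label{s:intro}

The fully commutative permutations \cite{s1}, the freely braided permutations
\cite{g-l} and the maximally clustered permutations \cite{losonczy} form an
increasing chain of pattern classes. The first avoids $[321]$, and the other
two avoid
\[ \FB=\{[3421],[4231],[4312],[4321]\} \quad\text{and}\quad
   \MC=\{[3421],[4312],[4321]\}, \]
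respectively. Subclasses that also avoid a heap pattern, the hexagon, arise
in Kazhdan--Lusztig theory \cite{b-w,jones}. The $321$-hexagon-avoiding
permutations were counted in \cite{s-w} and the freely braided permutations in
\cite{mansour}. Denoncourt and Jones then related the three classes in
general. Write $S_n^P(H)$ for the set of permutations in $S_n$ that avoid the
1-line patterns in $P$ and heap-avoid the permutations in $H$.

\begin{theorem}{\bf \cite[Theorem 2.4]{d-j}}\label{t:d-j}
Let $H$ be a finite, possibly empty, set of connected fully commutative
permutations whose heaps have at least two elements in every internal column.
Put
\[ F=\sum_{n\geq0}|S_{n+1}^{[321]}(H)|\,x^n,\qquad
   L=(1-x)F-1,\qquad M=(1-x)^2F-1. \]
Then
\begin{equation}\label{e:main}
\sum_{n\geq0}|S_{n+1}^{\FB}(H)|\,x^n=F+\frac{L^2}{1-M},\qquad
\sum_{n\geq0}|S_{n+1}^{\MC}(H)|\,x^n=F+\frac{L^2}{1-x-M}.
\end{equation}
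\end{theorem}

It is understood here that each $h\in H$ uses all the generators of its
symmetric group and has an internal column. These conventions are tacit in
\cite{d-j}. Remark~\ref{r:degenerate} shows that the statement is false
without either of them, and it settles the patterns with no internal column.

The proof in \cite{d-j} starts from the theory of contracted reduced
expressions in \cite{losonczy} and a structural lemma from \cite{jones}. It
shows that the supports of the braid clusters do not depend on the expression,
constructs and characterizes a canonical heap, and then takes this heap apart
at all of its clusters. Our proof uses none of these steps. One cut in the
1-line notation gives a linear equation for each generating function, and
heap-avoidance is handled by following a single entry while the permutation is
sorted. The resulting Theorem~\ref{t:enumerate} is also more general than
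Theorem~\ref{t:d-j}.

The cut itself is known. For permutations with exactly one $[321]$ instance,
first counted by Noonan \cite{noonan}, it appears in Callan
\cite[Proposition 22]{callan1} and in Zeilberger's version \cite{zeilberger}
of a proof of Burstein \cite{burstein}. Closest to our use of it is
\cite{callan2}, where the $\{[1243],[2134]\}$-avoiding permutations, whose
reversals avoid $[3421]$ and $[4312]$, are counted by repeatedly splitting off
a $[123]$-avoiding piece. These works concern 1-line patterns. What we add is
that the cut respects heap-avoidance (Proposition~\ref{p:cut}), and that this
is enough to prove \eqref{e:main}.

Section~\ref{s:intro} restates heap containment in terms of sorting and
introduces the cut. Section~\ref{s:enumeration} carries out the count. We do
not treat the diamond reductions of \cite[Section 3]{d-j}, which are a
separate tool for computing $F$.

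\subsection{Background}

We write $w=[w_1\dots w_n]\in S_n$ in 1-line notation, and we identify any
sequence of distinct integers with the permutation having the same relative
order. Thus $w$ \emph{avoids} $p$ if no subsequence of $w$ is identified with
$p$. Two entries are \emph{inverted} if the larger comes first. An
\emph{instance} always means a decreasing subsequence $cba$ of length three.
Its \emph{middle} is $b$ and its \emph{ends} are $c$ and $a$.

A \emph{swap in column $i$} exchanges two inverted entries in positions $i$
and $i+1$. A \emph{sorting} of $w$ is a succession of swaps that puts $w$ in
increasing order. It exchanges each inverted pair of $w$ exactly once and
exchanges no other pair. Any succession of swaps can be continued to a
sorting. With $s_i$ the transposition of $i$ and $i+1$, the columns
$i_1,\dots,i_l$ describe a sorting of $w$ exactly when $s_{i_l}\cdots s_{i_1}$
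is a reduced expression for $w$.

A permutation is \emph{fully commutative} if its reduced expressions differ
only by interchanges of neighboring commuting generators. This holds if and
only if it avoids $[321]$, and if and only if none of its reduced expressions
has a factor $s_is_{i\pm1}s_i$ \cite{b-j-s,s1}. It is \emph{connected} if
the subscripts in a reduced expression form a nonempty interval.

\subsection{Heaps}

The \emph{heap} of a reduced expression is the labeled poset on its letters
generated by placing each letter below all later letters that do not commute
with it. Its linear extensions are the reduced expressions obtainable by
commutations \cite{s1}. The letters $s_i$ form \emph{column} $i$. For
$h\in S_k$ the columns $2,\dots,k-2$ are \emph{internal}.

We say that $w\in S_n$ \emph{heap-contains} $h\in S_k$ if some heap of $w$ has
a convex labeled subposet that is a heap of $h$ with all subscripts raised by
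the same $d$, where $0\leq d\leq n-k$. Otherwise $w$ \emph{heap-avoids} $h$.
A subset of a finite poset is convex exactly when it is consecutive in some
linear extension: given a convex subset, list first the other elements lying
below one of its members, then the subset, then the rest. So heap containment
means that a shifted reduced expression for $h$ is a factor of a reduced
expression for $w$, which is the viewpoint of \cite{b-j}.

In terms of sorting, $w$ heap-contains $h$ if and only if some sorting of $w$
has an \emph{$h$-run}. By this we mean a stretch of consecutive swaps that
acts on a \emph{window} of $k$ adjacent positions and, within the window,
uses the same sequence of columns as some sorting of $h$.

\begin{lemma}\label{l:subsequence}
Let $z$ be a subsequence of $w$.
\begin{enumerate}
\item If a sorting of $w$ has an $h$-run whose window holds only entries of
$z$, then $z$ heap-contains $h$.
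\item If $z$ heap-contains $h$, and swaps can turn $w$ into a sequence having
$z$ as a block of adjacent entries, then $w$ heap-contains $h$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), erase the entries outside $z$ and the swaps involving them. This
leaves a sorting of $z$ with the run intact. For (2), make the given swaps,
sort the block using an $h$-run, and continue to a sorting of $w$.
\end{proof}

\begin{definition}\label{d:wide}
A permutation $h$ is \emph{wide} if $|h_i-i|\geq2$ for every $i$.
\end{definition}

An $h$-run carries the entry in the $i$th position of its window to the
$h_i$th position. Hence, \emph{if $h$ is wide, an $h$-run displaces every
entry of its window by at least two positions.} This is the only property of
the forbidden heaps that we shall need.

\begin{lemma}\label{l:wide}
Let $h\in S_k$ be fully commutative, with $k\geq4$. If its heap has at least
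two elements in every internal column, then $h$ is wide.
\end{lemma}
\begin{proof}
Fix a sorting of $h$. It uses each internal column at least twice. No entry
moves in both directions, since it would be the middle of an instance. So if
$h$ is not wide, some entry $e$ moves at most once and stays within two
positions $i,i+1$. Every swap in column $i$ moves $e$, so this column is not
internal, and by symmetry we may take $i=1$. Now two swaps in column $2$ each
push an entry from position $2$ to position $3$. As entries never turn back,
these are the two entries that began in positions $1$ and $2$. One of them is
$e$, a contradiction.
\end{proof}

\subsection{Maximally clustered elements}

Both of the larger classes can be described by how instances overlap.

\begin{lemma}\label{l:overlap}
A permutation avoids $\MC$ if and only if no two of its instances share their
middle. It avoids $\FB$ if and only if, in addition, no two share both ends.
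\end{lemma}
\begin{proof}
The middle of an instance is the middle of a second one exactly when it has
two larger entries before it or two smaller entries after it. The first
configuration is an occurrence of $[3421]$ or $[4321]$, and the second is an
occurrence of $[4312]$ or $[4321]$. Likewise, two instances with the same
ends amount to an occurrence of $[4231]$ or $[4321]$.
\end{proof}

Suppose that $\alpha\in S_{m+1}$ does not end with its largest entry and that
$\beta\in S_{r+1}$ does not begin with its smallest. Put $b=m+1$ and write
$\beta$ on the values $b,\dots,b+r$. Then $\alpha=[u\,b\,u'\,a]$ and
$\beta=[c\,v\,b\,v']$, where $a<b<c$ are entries and $u,u',v,v'$ are possibly
empty words. Define
\begin{equation}\label{e:glue}
\alpha*\beta=[\,u\;c\;u'\;b\;v\;a\;v'\,]\in S_{m+r+1}.
\end{equation}
The entries of $uu'$ are smaller than $b$ and those of $vv'$ are larger. So
the subsequences
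\[ A=u\,c\,u'\,a \qquad\text{and}\qquad B=c\,v\,a\,v' \]
are copies of $\alpha$ and $\beta$, and $b$ is inverted only with $c$ and $a$.
Conversely, if an entry $b$ of $w$ is the middle of exactly one instance
$cba$, then $c$ is the only larger entry before $b$ and $a$ is the only
smaller entry after it. Hence $w=\alpha*\beta$ for a unique pair with
$\alpha\in S_b$. We call this pair the \emph{cut} of $w$ at $b$.

\begin{proposition}\label{p:cut}
Let $w=\alpha*\beta$ be as in \eqref{e:glue}.
\begin{enumerate}
\item The instances of $w$ are $cba$, those of $A$, whose middles lie to the
left of $b$, and those of $B$, whose middles lie to the right of $b$.
\item If $h$ is wide, then $w$ heap-contains $h$ if and only if $\alpha$ or
$\beta$ does.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) The only instance containing $b$ is $cba$. Any other lies in $A$ or in
$B$, because no entry of $uu'$ is inverted with an entry of $vv'$. Neither
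$c$ nor $a$ is a middle, since no larger entry precedes $c$ and no smaller
entry follows $a$.

(2) In any sorting of $w$, the entry $b$ makes one step left, past $c$, and
one step right, past $a$, and makes no other move. So it is never displaced
by two positions, and the window of an $h$-run must lie to one side of it.
Only entries of $A$ are ever to the left of $b$, and only entries of $B$ are
ever to its right. By Lemma~\ref{l:subsequence}(1), if $w$ heap-contains $h$
then so does $A$ or $B$.

Conversely, swapping $a$ leftward past $v$ and $b$ makes $A$ a block, while
swapping $c$ rightward past $u'$ and $b$ makes $B$ a block. Now apply
Lemma~\ref{l:subsequence}(2).
\end{proof}

The last step is the 1-line counterpart of rewriting a braid cluster to expose
a heap pattern, as is done in \cite{jones,d-j}.

\begin{example}
We have $[3412]*[321]=[361452]$, with $cba=642$, $A=3612$ and $B=652$. The
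only instances are $642$ and $652$, so this permutation is maximally clustered
but not freely braided. Two swaps turn it into $[361245]$, which shows that
it heap-contains $[3412]$.
\end{example}

\section{Enumeration}\label{s:enumeration}

Fix a set $H$ of wide permutations, and put
$S^P(H)=\bigcup_{n\geq1}S_n^P(H)$. In every generating function an element of
$S_{n+1}$ has weight $x^n$. By \eqref{e:glue}, the weight of $\alpha*\beta$
is the product of the weights of $\alpha$ and $\beta$.

\begin{lemma}\label{l:pieces}
Let $P$ be $\{[321]\}$, $\FB$ or $\MC$, and let $X$ be the generating function
of $S^P(H)$. Then $(1-x)X-1$ counts the members that do not begin with their
smallest entry. It also counts those that do not end with their largest.
\end{lemma}
\begin{proof}
A smallest entry in the first position is inverted with nothing. So it lies
in no occurrence of a pattern from $P$, and, as it never moves, in the window
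of no $h$-run with $h\in H$. By Lemma~\ref{l:subsequence}, adding or deleting
such an entry preserves membership in $S^P(H)$. The members beginning with
their smallest entry are therefore counted by $1+xX$. The same argument
applies to a largest entry in the last position.
\end{proof}

By Lemma~\ref{l:wide}, the following result contains Theorem~\ref{t:d-j}.

\begin{theorem}\label{t:enumerate}
Let $H$ be any set of wide permutations, and define $F$, $L$ and $M$ as in
Theorem~\ref{t:d-j}. Then both formulas in \eqref{e:main} hold.
\end{theorem}
\begin{proof}
Let $P$ be $\MC$ or $\FB$, and let $W$ be the generating function of $S^P(H)$.
Call a permutation \emph{spanned} if its first entry and its smallest entry
are the ends of an instance. Call $\beta\in S^P(H)$ \emph{admissible} if it
does not begin with its smallest entry and, when $P=\FB$, is not spanned. Let
$Q$ count the admissible permutations.

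By Lemma~\ref{l:overlap}, a member of $S^P(H)$ that contains $[321]$ can be
cut at any of its middles. By Proposition~\ref{p:cut}(1), the piece $\alpha$
avoids $[321]$ exactly when we cut at the leftmost middle. So each such
member is uniquely of the form $\alpha*\beta$ with $\alpha$ avoiding $[321]$.

In any product $\alpha*\beta$ with $\alpha$ avoiding $[321]$, the instances
are $cba$ and those of $B$. None of the latter has middle $b$, and one of
them has ends $c$ and $a$ exactly when $\beta$ is spanned. By
Lemma~\ref{l:overlap} and Proposition~\ref{p:cut}(2), the product lies in
$S^P(H)$ if and only if $\alpha\in S^{[321]}(H)$ and $\beta$ is admissible.
The choices for $\alpha$ are counted by $L$, by Lemma~\ref{l:pieces}. Hence
\begin{equation}\label{e:W}
W=F+LQ.
\end{equation}
Since $(1-x)L=x+M$, it follows that
\begin{equation}\label{e:Q}
(1-x)W-1=L+(x+M)Q.
\end{equation}

If $P=\MC$, the left side of \eqref{e:Q} is $Q$ by Lemma~\ref{l:pieces}, so
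$Q=L/(1-x-M)$.

If $P=\FB$, the left side also counts the spanned members. These contain
$[321]$, and we claim that a product $\alpha*\beta$ as above is spanned
exactly when $\alpha=[21]$. Indeed, no entry of $uu'$ lies in an instance, so
the product is spanned exactly when $u$ is empty and $a=1$. This says that
$\alpha=[b\,u'\,1]$, and then $u'$ is empty because $\alpha$ avoids $[321]$.
The left side of \eqref{e:Q} is thus $Q+xQ$, so $Q=L/(1-M)$.

Substituting these values of $Q$ into \eqref{e:W} gives \eqref{e:main}.
\end{proof}

Theorem~\ref{t:enumerate} allows infinite sets $H$, and it allows patterns
that Theorem~\ref{t:d-j} excludes. For example,
$[351624]=s_2s_4s_1s_3s_5s_2s_4$ is wide although its heap has only one
element in column $3$, and $[34127856]$ is wide but not connected.

\begin{corollary}\label{c:enumerate}
For any set $H$ of wide permutations, the generating functions of $S^{\FB}(H)$
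and $S^{\MC}(H)$ are
\[ \frac{1+2xF}{1-M} \qquad\text{and}\qquad \frac{1+xF}{1-x-M}, \]
respectively. They are rational if $F$ is rational, and algebraic if $F$ is
algebraic.
\end{corollary}
\begin{proof}
Use the identity $F(1-M)+L^2=1+2xF$ in \eqref{e:main}.
\end{proof}

The table below recovers the two applications in \cite{d-j}. Here
$C=(1-\sqrt{1-4x})/(2x)$ is the Catalan series, and the series $F$ for the
hexagon $[46718235]$ comes from \cite{s-w}.

\begin{center}
\small
\renewcommand{\arraystretch}{2.4}
\begin{tabular}{|l|c|c|}
\hline
 & $H=\emptyset$ & $H=\{[46718235]\}$ \\
\hline
$S^{[321]}(H)$ & $C^2$ &
$\dfrac{1-4x+4x^2-3x^3-x^4+x^5}{1-6x+11x^2-9x^3+4x^4+4x^5-x^6}$ \\
\hline
$S^{\FB}(H)$ & $\dfrac{2C-1}{1+x-x(1-x)C^3}$ &
$\dfrac{1-4x+3x^2-x^3-2x^4+2x^5+x^6}{1-6x+9x^2-3x^3-x^4+8x^5+x^6-x^7}$ \\
\hline
$S^{\MC}(H)$ & $\dfrac{C}{1-x(1-x)C^3}$ &
$\dfrac{1-5x+7x^2-5x^3+x^4+3x^5}{1-7x+15x^2-14x^3+8x^4+4x^5-3x^6}$ \\
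\hline
\end{tabular}
\end{center}

\begin{remark}\label{r:degenerate}
We return to the two conventions in Theorem~\ref{t:d-j}. The patterns with no
internal column, which satisfy its hypothesis vacuously, are $s_1$, $s_1s_2$
and $s_2s_1$. A factor $s_is_{i\pm1}s_i$ contains a shift of each of them. So
if $H$ includes one of the three, then
\[ S^{\MC}(H)=S^{\FB}(H)=S^{[321]}(H), \]
and both generating functions equal $F$. If $s_1\in H$, then $L=0$ and
\eqref{e:main} remains true. Otherwise $L=x+\cdots$, and \eqref{e:main} fails
at the coefficient of $x^2$.

The formulas can also fail if a pattern carries unused generators for which
the shift must leave room. Take $H=\{[34125]\}\subset S_5$. Then $F$ agrees
through $x^3$ with the series for $H=\emptyset$, so the two fractions in
\eqref{e:main} agree through $x^4$ with those for $H=\emptyset$. These
fractions should count the members that contain $[321]$. But one such member
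of $S_5$, the freely braided permutation $[35142]=[3412]*[21]$, is now
excluded.
\end{remark}

\end{document}
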